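\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\edges}{\mathsf{E}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\off}{\text{ off }}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The sharp rate of convergence to the incipient infinite cluster in high dimensional critical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider critical percolation on $\Z^d$, $d>6$, conditioned on a connection from the origin to an arbitrary set, avoiding arbitrary obstacles, both at distance more than $n$. Chatterjee, Chinmay, Hanson and Sosoe proved that this measure converges weakly to the incipient infinite cluster (IIC) as $n\to\infty$. We determine the speed of convergence. On a box of radius $m\le n$, the largest possible total variation distance from the IIC is of order exactly $m/n$. In particular, the approximation is uniformly valid on growing boxes if and only if $m=o(n)$.

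For fixed $m$, the rate $1/n$ persists if one also conditions on the whole configuration beyond distance $n$. This gives a polynomial rate for the construction of the IIC from the supercritical phase. Our only hypothesis is the usual bound on the critical two-point function.
\end{abstract}

\section{Introduction}

In critical Bernoulli percolation in high dimensions, every cluster is finite, but the expected cluster size is infinite. The \emph{incipient infinite cluster} describes what is seen from a vertex of one of the very large clusters.

We work on $\Z^d$, with an edge between $x$ and $y$ when $0<\|x-y\|\le\Lambda$. Here $\Lambda\ge1$ and the norm is $\ell^1$ or $\ell^\infty$, so the nearest-neighbor and spread-out lattices are both included. Under $\prob_p$, edges are open independently with probability $p$, and $p_c$ is the critical value. Let $B(n)=[-n,n]^d\cap\Z^d$. In the plane, H.~Kesten \cite{K} showed that the weak limits
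\begin{equation}\label{eq:kesten}
\lim_{n\to\infty}\prob_{p_c}(\,\cdot\mid 0\lra B(n)^c)\qquad\text{and}\qquad\lim_{p\searrow p_c}\prob_p(\,\cdot\mid0\lra\infty)
\end{equation}
exist and agree. Their common value is the IIC measure.

Throughout this paper we assume that $d>6$ and that
\begin{equation}\label{2pt}
c\br{x}^{2-d}\le\tau(x):=\prob_{p_c}(0\lra x)\le C\br{x}^{2-d},
\end{equation}
where $|x|$ is the $\ell^\infty$ norm and $\br x=|x|\vee1$. This is known for sufficiently spread-out lattices \cite{HHS}, and for the nearest-neighbor lattice when $d\ge11$ \cite{H,FH}. Under the same assumption, S.~Chatterjee, P.~Chinmay, J.~Hanson and P.~Sosoe \cite[Theorem 1.1]{CCHS} proved that there is a measure $\nu$ such that
\begin{equation}\label{eq:cchs}
\prob_{p_c}(\,\cdot\mid0\lra V_n\off D_n)\longrightarrow\nu\quad\text{weakly}
\end{equation}
whenever $V_n$ and $D_n$ are disjoint from $B(n)$ and the conditioning makes sense. They also identified $\nu$ with the second limit in \eqref{eq:kesten}. We ask how fast the convergence \eqref{eq:cchs} is, and on how large a box it holds.

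\subsection{Main results}

Let $\edges(n)$ be the set of edges with both endpoints in $B(n)$, and let $\mathcal F_n$ be the sigma-algebra they generate. For probability measures $\mu,\mu'$, put
\[\|\mu-\mu'\|_m=\max_{F\in\mathcal F_m}|\mu(F)-\mu'(F)|.\]
Given edge probabilities $\bp=(p_e)$, we write $\prob_\bp$ for the corresponding product measure.

\begin{definition}
A \emph{boundary condition at distance $n$} is a pair $\xi=(\bp,V)$ such that $p_e=p_c$ on $\edges(n)$, $V\subseteq\Z^d\setminus B(n)$, and $\prob_\bp(0\lra V)>0$. We set
\[\nu^\xi=\prob_\bp(\,\cdot\mid0\lra V).\]
The set of such pairs is $\Xi_n$. Those with $p_e\le p_c$ for every edge form the subset $\Xi_n^\circ$.
\end{definition}

Taking $p_e=0$ on the edges touching $D_n$, and $p_e=p_c$ elsewhere, gives an element of $\Xi_n^\circ$ for which $\nu^\xi$ agrees on $\mathcal F_n$ with the measure in \eqref{eq:cchs}. The following theorem therefore contains \eqref{eq:cchs}.

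\begin{theorem}\label{thm:main}
Let $d>6$ and assume \eqref{2pt}. There are a probability measure $\nu$ and constants $0<c<C<\infty$, depending only on the lattice, such that for all integers $1\le m\le n$,
\[c\,\frac mn\ \le\ \sup_{\xi\in\Xi_n^\circ}\|\nu^\xi-\nu\|_m\ \le\ C\,\frac mn .\]
The lower bound holds even if the supremum is restricted to $\bp\equiv p_c$ and half-spaces $V$.
\end{theorem}

The larger class $\Xi_n$ allows a supercritical exterior, or any frozen configuration outside $\edges(n)$. The dependence on $n$ is unchanged in this generality.

\begin{theorem}\label{thm:main2}
Under the same assumptions, $\|\nu^\xi-\nu\|_m\le Cm^d/n$ for all $1\le m\le n$ and all $\xi\in\Xi_n$.
\end{theorem}

\begin{corollary}\label{cor}
Under the same assumptions:
\begin{enumerate}
\item For $p>p_c$ and $m\ge1$, we have $\|\prob_p(\,\cdot\mid0\lra\infty)-\nu\|_m\le Cm^d(p-p_c)^{1/(d+1)}$.
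\item For $(\bp,V)\in\Xi_n$ and each coordinate vector $\be_i$,
\[|\prob_\bp(\be_i\lra V)-\prob_\bp(0\lra V)|\le Cn^{-1}\prob_\bp(0\lra V).\]
In particular, $|\tau(x+\be_i)-\tau(x)|\le C\br x^{1-d}$.
\end{enumerate}
\end{corollary}

The first item is a quantitative form of \cite[Theorem 1.2]{CCHS}. We do not claim that its exponent, or the factor $m^d$ in Theorem~\ref{thm:main2}, is optimal.

\subsection{Previous results and motivation}

R.~van der Hofstad and A.~J\'arai \cite{HJ} first constructed the IIC in this setting, using the lace expansion. M.~Heydenreich, van der Hofstad and T.~Hulshof \cite{HHH} extended their method to further conditionings. The proof of \eqref{eq:cchs} in \cite{CCHS} instead follows Kesten's scheme. It gains a constant contraction factor in each of a sequence of annuli whose radii grow doubly exponentially, and no rate is stated. In the plane, polynomial coupling rates are available; see C.~Garban, G.~Pete and O.~Schramm \cite{GPS}.

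Mixing statements of this kind underlie recent work on the chemical distance and the $k$-point functions \cite{CCHS2,CCHS3}. A related ``two-blob'' estimate is an input to the super-Brownian limit theorem of A.~Blanc-Renaudie and T.~Hutchcroft \cite{BH}. Such arguments replace a conditioned cluster by the IIC near certain vertices. Theorem~\ref{thm:main} gives the cost of that replacement.

The closest work in method is that of Blanc-Renaudie \cite{B}. He approximates an open path by a Markov chain of pointed subcritical clusters joined by sprinkled edges, and shows that the chain mixes exponentially fast. He deduces asymptotics for the two-point function, with a small power saving in the error. Our kernel $T$ in Section~\ref{sec:regen} is a localized relative of his. H.~Duminil-Copin, A.~Markar, R.~Panis and G.~Slade \cite{DMPS} use a related random walk comparison. Lemma~\ref{lem:lower} is in the spirit of M.~Aizenman and C.~Newman \cite{AN}, and of the reversed Simon--Lieb inequality of Panis and B.~Schapira \cite{PS}. Lemma~\ref{lem:visit} is an elementary case of the kind of estimate studied by A.~Asselah and Schapira \cite{AS}.

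To our knowledge, neither the order of the error in \eqref{eq:cchs} nor the range $m=o(n)$ was known. Our proof uses neither \cite{CCHS} nor \cite{B}.

\subsection{Outline of the proof}

Let $h(x)=\prob_\bp(x\lra V)$. The idea is that, to first order, the configuration near the origin feels $\xi$ only through the gradient of $\log h$, which has size $O(1/n)$.

In Section~\ref{sec:sprinkle}, we cut a connection to $V$ at a sprinkled edge, and use this to prove rough Harnack inequalities. In Section~\ref{sec:regen}, a splitting argument modeled on E.~Nummelin's \cite{N} turns the decomposition into an approximate mean value property for $h$. Classical elliptic estimates then show that $h/h(0)$ is nearly affine near the origin, with a slope $\beta_n(\xi)$.

The errors at this stage are only a small power of $1/n$. The main step, in Section~\ref{sec:decomp}, is to show that they are multiplied by the mixing already achieved on smaller scales. For a local function $f$, this gives
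\[\nu^\xi(f)=a_n+b_n\cdot\beta_n(\xi)+\text{error},\]
with $a_n,b_n$ independent of $\xi$ and an error of lower order. In Section~\ref{sec:final}, we compare consecutive dyadic scales to get $|b_n|\le Cm$, much as in the large-scale Lipschitz estimates of M.~Avellaneda and F.-H.~Lin \cite{AL}. The lower bound comes from a mass transport argument (see \cite{BLPS} for the general principle).

\section{Preliminaries and definitions}

Section~\ref{sec:notation} lists the results we quote and proves an estimate on visits to a box. Section~\ref{sec:prep} collects inequalities valid for every boundary condition.

\subsection{Notation and useful results}\label{sec:notation}

Radii may be real, and $B(x;r)=x+B(r)$. Paths are self-avoiding, and ``off $A$'' means using no vertex of $A$. Sums over edges run over oriented edges $e=(e^-,e^+)$, and $\partial B(r)$ is the set of oriented edges leaving $B(r)$. We use the FKG and BK inequalities freely. When edges have more than two states, BK refers to Reimer's form \cite{R}.

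The following consequences of \eqref{2pt} are known. By \cite{KN}, for $r\ge1$,
\begin{equation}\label{KN}
cr^{-2}\le\prob_{p_c}(0\lra B(r)^c)\le Cr^{-2}.
\end{equation}
By \cite{A} (see also \cite[Section 4]{KN}), for $r,\lambda\ge1$,
\begin{equation}\label{eq:vol}
\prob_{p_c}(\text{some cluster has more than $\lambda r^4$ vertices in $B(r)$})\le Cr^de^{-c\lambda}.
\end{equation}
By \cite[Theorem 1.1]{HMS} and the bound on pioneer edges in \cite[Section 2]{HMS}, for $p_c/2\le p\le p_c$ and $k\ge\Lambda$,
\begin{align}
\prob_p(0\lra x)&\le C\br x^{2-d}e^{-c|x|\sqrt{p_c-p}},\label{eq:hms}\\
\sum_{e:\,e_1^-\le k<e_1^+}\prob_p\big(0\lra e^-\text{ in }\{z:z_1\le k\}\big)&\le Ce^{-ck\sqrt{p_c-p}}.\label{eq:pioneer}
\end{align}
The literature varies in the norm used to define the spread-out lattice. Beyond these estimates, we use only that the edge set has finite range, has the symmetries of $\Z^d$, and contains the nearest-neighbor edges.

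Summing \eqref{eq:pioneer} over the faces of a box gives
\begin{equation}\label{eq:exit}
\sum_{e\in\partial B(r)}\prob_p(x\lra e^-\text{ in }B(r))\le Ce^{-cr\sqrt{p_c-p}},\qquad x\in B(r/2).
\end{equation}
It follows that
\begin{equation}\label{eq:leave}
\prob_{p_c}(\text{some open path from $0$ to $y$ leaves $B(r)$})\le C(r\vee|y|)^{2-d}.
\end{equation}
Indeed, this is \eqref{2pt} if $|y|\ge r/2$, and otherwise we apply BK at the first exit. We also use the standard bound
\begin{equation}\label{eq:conv}
\sum_z\br{x-z}^{a-d}\br{z-y}^{b-d}\le C\br{x-y}^{a+b-d},\qquad a,b>0,\quad a+b<d.
\end{equation}

\begin{lemma}\label{lem:visit}
Let $\vartheta_s(x)=(1+|x|/s)^{2-d}$. If $p_e\le p_c$ for all $e$, then for all $s\ge1$, $x\in\Z^d$ and $W\subseteq\Z^d$,
\[\prob_\bp(\text{some open path from $x$ to $W$ visits $B(s)$})\le C\vartheta_s(x)\max_{w\in B(2s)}\prob_\bp(w\lra W).\]
\end{lemma}

\begin{proof}
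Call the maximum $M$. For bounded $s$ the claim follows from BK, so let $s$ be large. By \eqref{eq:exit}, we can fix $L$ so that for $p=p_c-Ls^{-2}$, the sum in \eqref{eq:exit} with $x=0$ and $r=s/2$ is at most $1/2$. Generate the configuration from uniform edge labels, and call an open edge \emph{fragile} if its label exceeds $p$.

Let $g(y)$ be the probability that some open path from $y$ to $W$ visits $B(s)$ and has no fragile edge before its first visit. Then $g\le M$ on $B(2s)$. For $y\notin B(2s)$, BK at the first exit from $B(y;s/2)$ gives $g(y)\le\frac12\max_{B(y;s)}g$. Since $g$ is bounded, iteration yields $g(y)\le C2^{-|y|/s}M$. Cutting a path at its last fragile edge before $B(s)$, if there is one, bounds the probability in the lemma by
\[g(x)+Cs^{-2}\sum_y\tau(x-y)g(y)\le C\vartheta_s(x)M.\qedhere\]
\end{proof}

\noindent{\bf A note about constants.} Constants $c,C$, and those implicit in $O(\cdot)$, may change between occurrences. They depend only on the lattice and on exponents that have been fixed. They never depend on $m$, $n$ or the boundary condition. The same goes for the threshold in ``for large $n$''.

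\subsection{Initial preparation}\label{sec:prep}

Let $n$ be large. For $\xi=(\bp,V)\in\Xi_n$, we write
\[h(x)=\prob_\bp(x\lra V),\qquad u(x,A)=\prob_\bp(x\lra V\off A),\qquad M(r)=\max_{B(r)}h,\]
adding a superscript $\xi$ when needed. Note that $\Xi_n$ and $\Xi_n^\circ$ decrease with $n$.

By \eqref{eq:leave}, there is a $c_1\in(0,1)$ such that $\prob_{p_c}(0\lra x\text{ in }B(n))\ge\tau(x)/2$ on $B(c_1n)$. FKG then gives
\begin{equation}\label{eq:apriori}
M(c_1n)\le Cn^{d-2}h(0).
\end{equation}
A path between $x,y\in B(n/2)$ which leaves $B(n)$ contains two disjoint arms to distance $n/4$. So, by \eqref{KN},
\[\prob_\bp(x\lra y)\le\hat\tau(x,y):=\tau(x-y)+Cn^{-4}.\]
By BK, for $x\in B(n/2)$ and $A\subseteq A'\subseteq B(n/2)$,
\begin{equation}\label{eq:off}
0\le u(x,A)-u(x,A')\le\sum_{v\in A'\setminus A}\hat\tau(x,v)h(v).
\end{equation}
Finally, for $x,y\in B(n/2)$,
\begin{equation}\label{eq:both}
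\prob_\bp(x\lra V,\ y\lra V)\le CM(n)\br{x-y}^{4-d}+Cn^{-2}(h(x)+h(y)).
\end{equation}
To see this, follow an open path from $y$ to $V$ until it first meets a given open path from $x$ to $V$. Suppose they meet at $w$, and neither has left $B(n)$ up to that point. BK and \eqref{eq:conv} then give the first term. In every other case, one of $x,y$ has an arm to distance $n/4$ disjoint from a connection of the other to $V$.

\section{Sprinkling constructions and lemmas}\label{sec:sprinkle}

In Section~\ref{sec:onestep}, we decompose a connection to $V$ at a sprinkled edge. In Section~\ref{sec:harnack}, we use the decomposition to compare connection probabilities up to constants.

\subsection{Decomposing the open arm}\label{sec:onestep}

Let $\xi\in\Xi_n$. The construction has three parameters: a large scale $R$, an outer radius $\rho\in[4R,n/4]$, and a core radius $R_0\in\{0,R\}$. Put $t=R^{-2}$, and call the edges of $\edges(\rho)\setminus\edges(R_0)$ \emph{soft}. {\bf Unless stated otherwise, sums over $e$ now run over oriented soft edges.}

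Let $\omega^-$ have independent edges, open with probability $p_c$ on $\edges(R_0)$, with probability $p^-=(p_c-t)/(1-t)$ on soft edges, and closed elsewhere. Its law $\Q$ does not depend on $\xi$ and is dominated by $\prob_{p_c}$. We write $\E_\Q$ for its expectation. Independently, \emph{mark} each soft edge with probability $t$. Opening the marked edges, and sampling the edges outside $\edges(\rho)$ according to $\bp$, produces a configuration $\omega$ of law $\prob_\bp$.

Note that $p_c-p^-$ is of order $t$. Couple $\omega^-$ with $p^-$-percolation on $\edges(\rho)$, and cut a path at its last edge that is not $p^-$-open. This gives
\[\Q(x\lra y)\le\prob_{p^-}(x\lra y\text{ in }B(\rho))+Ct\sum_{w\in B(R)}\tau(x-w)\prob_{p^-}(w\lra y\text{ in }B(\rho)).\]
Since $t\sum_{w\in B(R)}\tau(x-w)\le C$, the estimates \eqref{eq:hms} and \eqref{eq:exit} imply that for all $w\in\Z^d$ and $x\in B(R)$,
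\begin{equation}\label{eq:Q}
\sum_y\Q(w\lra y)\le CR^2,\qquad\sum_y|y|^2\Q(x\lra y)\le CR^4,\qquad\sum_{e\in\partial B(\rho)}\Q(x\lra e^-)\le Ce^{-c\rho/R}.
\end{equation}

Fix $x\in B(R)$ and $A\subseteq B(\rho)$. Let $K$ be the $\omega^-$-cluster of $x$ off $A$, which is empty if $x\in A$. The tree-graph inequality \cite{AN} gives
\begin{equation}\label{eq:tree}
\Q(y,v\in K)\le\sum_w\Q(w\in K)\Q(w\lra y)\Q(w\lra v),\qquad\text{so}\qquad\E_\Q|K|^2\le CR^6.
\end{equation}

\begin{definition}\label{def:outlet}
An oriented soft edge $e$ is an \emph{outlet} of $U\subseteq B(\rho)$ if $e^-\in U$, $e$ is marked, and $e^+\lra V$ off $U\cup A$. We let $H(U)$ be the probability that $U$ has an outlet.
\end{definition}

This event involves only marks on edges leaving $U$ and states of edges not touching $U$. We may therefore compute $H$ in an \emph{auxiliary space}, where each oriented soft edge is marked with probability $t$, independently of the other marks and of $\omega$.

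\begin{lemma}\label{lem:step}
\begin{enumerate}
\item The conditional probability of $\{x\lra V\off A\}$ given $K$ is at least $H(K)$. The difference has mean at most $Ce^{-c\rho/R}M(2\rho)$.
\item Let $Y=t\sum_{e:\,e^-\in K}u(e^+,K\cup A)$. Then $Y\ge H(K)$, and
\[\E_\Q[Y-H(K)]\le C(R/n)^2M(\rho)+CM(n)/R.\]
\item Suppose $R_0=R$, $\Lambda\le\ell\le R/8$, $A\subseteq B(R/2)$ and $|A|\le R$. Let $A_e$ be the $\omega^-$-cluster of $e^-$ within $B(e^-;\ell)$, and let $X=t\sum_{e:\,e^-\in K}u(e^+,A_e)$. Then $X\ge Y$, and
\[\E_\Q[X-Y]\le C\big(\ell^{-1}+(R/n)^2\big)M(\rho).\]
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Item 1.} Conditioning on $K$ does not affect the marks, the edges not touching $K$, or the edges outside $\edges(\rho)$. An outlet of $K$ connects $x$ to $V$ off $A$. Conversely, the edge by which such a connection last leaves $K$ is either an outlet or lies in $\partial B(\rho)$. The latter case has probability at most $\sum_{e\in\partial B(\rho)}\Q(e^-\in K)h(e^+)$, and \eqref{eq:Q} applies.

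{\bf Item 2.} Given $K$, the expected number of outlets is $Y$. By inclusion-exclusion and \eqref{eq:both},
\[0\le Y-H(K)\le Ct^2\sum_{y,v\in K}\big(M(n)\br{y-v}^{4-d}+n^{-2}M(\rho)\big).\]
By \eqref{eq:tree}, the second term contributes at most $C(R/n)^2M(\rho)$ in mean. For the first, \eqref{eq:tree} and \eqref{eq:conv} give
\[\E_\Q\sum_{y,v\in K}\br{y-v}^{4-d}\le CR^2\sup_w\sum_y\Q(w\lra y)\br{w-y}^{6-d}\le CR^3.\]
Here we used $d\ge7$, with \eqref{2pt} for $|w-y|\le R$ and \eqref{eq:Q} for the other terms.

{\bf Item 3.} The box $B(e^-;\ell)$ misses $A$, so $A_e\subseteq K$ whenever $e^-\in K$. By \eqref{eq:off},
\[0\le X-Y\le tM(\rho)\sum_{e:\,e^-\in K}\ \sum_{v\in(K\cup A)\setminus A_e}\hat\tau(e^+,v).\]
In mean, the terms with $v\in A$ contribute at most $C|A|R^{-4}M(\rho)$. For $v\in K$, the $n^{-4}$ part of $\hat\tau$ contributes at most $C(R/n)^4M(\rho)$.

Now suppose $y=e^-\in K$ and $v\in K\setminus A_e$. There is a vertex $w$ with disjoint open paths to $x$, $y$ and $v$. One of the last two leaves $B(w;\ell/2)$, since otherwise $v\in A_e$. By BK, \eqref{eq:leave} and \eqref{eq:conv}, the remaining contribution is at most
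\[CM(\rho)\,t\sum_w\Q(x\lra w)\sum_z(\ell\vee|z|)^{2-d}\br z^{4-d}\le C\ell^{6-d}M(\rho).\qedhere\]
\end{proof}

\subsection{Harnack inequalities on mesoscopic scales}\label{sec:harnack}

In this subsection $R_0=0$. The first two items of Lemma~\ref{lem:step} give
\begin{equation}\label{eq:upper}
u(x,A)\le t\sum_e\Q(e^-\in K)h(e^+)+Ce^{-c\rho/R}M(2\rho).
\end{equation}
We need a converse. Given an integer $k\ge1$, let $y'=y-k\be_1$ if $y_1>0$, and $y'=y+k\be_1$ otherwise.

\begin{lemma}\label{lem:lower}
For each $k$ there are $c_k,C_k>0$ such that, for $R\ge k$,
\[u(x,A)\ge c_kt\sum_y\Q(y\in K)\Big[h(y')-\frac CkM(\rho)\Big]-C_k\Big(\frac{R^2}{n^2}+\frac{|A|}{R^2}\Big)M(\rho)-\frac{CM(n)}R,\]
where $C$ does not depend on $k$.
\end{lemma}

\begin{proof}
For $y\in K$, the oriented nearest-neighbor segment $[y,y']$ consists of soft edges. We claim that
\[h(y')-M(\rho)\sum_{v\in K}\hat\tau(y',v)-C_kM(\rho)\sum_{v\in A}\hat\tau(y',v)\le p_c^{-k}\sum_{e\in[y,y']:\,e^-\in K}u(e^+,K\cup A).\]
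If $y'\in K$, or if the segment meets $A$, the left side is nonpositive for large $C_k$. Otherwise it is at most $u(y',K\cup A)$, by \eqref{eq:off}. If $e$ is the edge by which the segment last leaves $K$, FKG gives $u(e^+,K\cup A)\ge p_c^ku(y',K\cup A)$. This proves the claim.

Multiply by $t$ and sum over $y\in K$. The right side becomes at most $kp_c^{-k}Y$. By \eqref{eq:tree}, \eqref{eq:conv} and \eqref{eq:Q},
\[\E_\Q\sum_{y,v\in K}\hat\tau(y',v)\le C\big(k^{6-d}+(R/n)^4\big)\E_\Q|K|,\qquad\E_\Q\sum_{y\in K,\,v\in A}\hat\tau(y',v)\le C|A|.\]
This bounds $\E_\Q Y$ from below, and items 1 and 2 of Lemma~\ref{lem:step} finish the proof.
\end{proof}

\begin{lemma}\label{lem:harnack}
Fix $\theta\in(0,1)$. For large $n$, all $\xi\in\Xi_n$, and all $x,y\in B(n/2)$ with $|x-y|\le n^\theta$, we have $h(x)\le Ch(y)$.
\end{lemma}

\begin{proof}
After translating and slightly increasing $\theta$, it suffices to prove $M(n^\theta)\le Ch(0)$. Let $N=2d/(1-\theta)$. Choose an integer $r\in[n^\theta,c_1n]$ maximizing $r^{-N}M(r)$. By \eqref{eq:apriori}, $r\le Cn^{(1+\theta)/2}$. Hence, for any fixed integer $L$ and large $n$,
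\begin{equation}\label{eq:doubling}
M(Lr)\le L^NM(r).
\end{equation}

Take $x\in B(r)$ with $h(x)=M(r)$, and apply \eqref{eq:upper} with $A=\varnothing$, $R=r$ and $\rho=Lr$:
\[M(r)\le Cr^{-2}\sum_{y\in B(Lr)}\tau(x-y)h(y)+Ce^{-cL}(2L)^NM(r).\]
Fix $L$ so that the last term is at most $M(r)/4$. The vertices with $|y-x|\le ar$ contribute at most $Ca^22^NM(r)$, which is at most $M(r)/4$ for a small fixed $a$. Therefore
\begin{equation}\label{eq:mass}
\sum_{y\in B(Lr)}h(y)\ge cr^dM(r).
\end{equation}

Next we apply Lemma~\ref{lem:lower} at the origin with $A=\varnothing$, $R=L'r$ and $\rho=4R$, regarding $\xi$ as an element of $\Xi_{L''r}$. We choose $L'$, $k$ and $L''$ in that order. By \eqref{eq:leave} and BK at a marked edge,
\[\Q(0\lra y)\ge\tau(y)-CR^{2-d}-CR^{-2}\br y^{4-d}.\]
Fix $L'$ so that this is at least $\tau(y)/2$ on $B(2Lr)$. When $r\ge k$, every point of $B(Lr)$ equals $y'$ for some $y\in B(2Lr)$. So \eqref{eq:doubling} and \eqref{eq:mass} give
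\[\frac{h(0)}{M(r)}\ge c_k\Big(c-\frac{C(4L')^N}k\Big)-C_k\Big(\frac{L'}{L''}\Big)^2(4L')^N-\frac{C(L'')^N}r,\]
with $c,C$ independent of $k$ and $L''$. Taking $k$, then $L''$, then $n$ large makes the right side at least a positive constant.
\end{proof}

\begin{lemma}\label{lem:obstacle}
For large $n$, all $\xi,\xi'\in\Xi_n$, and all $A\subseteq B(\sqrt n)$ with $|A|\le\sqrt n$,
\[\frac{u^\xi(0,A)}{h^\xi(0)}\le C\,\frac{u^{\xi'}(0,A)}{h^{\xi'}(0)}+Cn^{-1/2}.\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:harnack}, $h$ is comparable to $h(0)$ on $B(n^{3/4})$. Apply \eqref{eq:upper} and Lemma~\ref{lem:lower} with $x=0$, $R=n^{1/2}$, $\rho=n^{3/5}$, a large fixed $k$, and $n^{3/4}$ in place of $n$. We obtain
\[ct\,\E_\Q|K|-Cn^{-1/2}\le u(0,A)/h(0)\le Ct\,\E_\Q|K|+Cn^{-1/2}.\]
The quantity $\E_\Q|K|$ depends on $A$ but not on the boundary condition.
\end{proof}

\section{Regeneration and harmonic approximation}\label{sec:regen}

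We now improve the comparisons of Section~\ref{sec:harnack} to approximate equalities. Section~\ref{sec:mean} expresses $u$ in terms of $h$, and Section~\ref{sec:affine} shows that $h$ is nearly affine.

From now on, $\alpha=1/(16d)$ and $\ell=n^{4\alpha}$. A \emph{state} is a pair $\sigma=(z,A)$ with $z\in\Z^d$ and $A\subseteq B(z;2\ell)$. Thus $|A|\le Cn^{1/4}$, and $u$ is a function of states.

\subsection{A mean value property}\label{sec:mean}

\begin{lemma}\label{lem:regen}
Fix $a\in(0,\alpha]$ and $\theta\in(0,1-a)$, and put $R=n^{1-a}$. Let $\phi$ be a probability measure on $B(n^\theta)$, invariant under the symmetries of that box, and write $\bar h=\phi*h$. For large $n$ there is a nonnegative kernel $\pi$ from states to $\Z^d$ with the following properties.
\begin{enumerate}
\item It is invariant under translations and lattice symmetries. The measure $\pi((z,A),\cdot)$ has mass at most $C$ and is supported in $B(z;R\log^5n)$.
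\item For all $\xi\in\Xi_n$ and all states $\sigma=(z,A)$ with $z\in B(n/4)$,
\[|u(\sigma)-\pi\bar h(\sigma)|\le C\,\mathrm{err}(z),\qquad\mathrm{err}(z):=(R/n)^2h(z)+M(n)/\ell.\]
\item The measure $\pi_0=\pi((0,\varnothing),\cdot)$ has mass $1+O(1/\ell)$, and $\pi_0(B(R/2)^c)\ge c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Q_z$ be the law of Section~\ref{sec:onestep} centered at $z$, with $R_0=R$ and $\rho=R\log^2n$. Summing over its soft edges, define
\begin{align*}
T((z,A),\sigma')&=t\sum_e\Q_z\big(z\lra e^-\off A,\ (e^+,A_e)=\sigma'\big),\\
\bar T(z,\sigma')&=t\sum_e\sum_x\phi(x-z)\,\Q_z\big(x\lra e^-,\ (e^+,A_e)=\sigma'\big).
\end{align*}
Both kernels have mass at most $C$, by \eqref{eq:Q}. For $z\in B(n/3)$, apply Lemma~\ref{lem:step} in $B(z;n/2)$, and use Lemma~\ref{lem:harnack} to bound $h$ by $Ch(z)$ on $B(z;2\rho)$. This gives, for $\sigma=(z,A)$,
\begin{equation}\label{eq:Tu}
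u(\sigma)=Tu(\sigma)+O(\mathrm{err}(z)),\qquad\bar h(z)=\bar Tu(z)+O(\mathrm{err}(z)).
\end{equation}

{\bf Splitting the kernel.} Let $\gamma(\sigma)$ and $\gamma^+(\sigma)$ be the infimum and supremum of $u^{\xi'}(\sigma)/\bar h^{\xi'}(z)$ over all translates $\xi'$ by $z$ of elements of $\Xi_{R/2}$. By Lemmas~\ref{lem:harnack} and \ref{lem:obstacle},
\begin{equation}\label{eq:gamma}
\gamma^+\le C,\qquad\gamma^+\le C\gamma+o(1).
\end{equation}
Here and below, $o(1)$ is uniform over states as $n\to\infty$.

Fix $e$ and condition $\Q_z$ on the edges of $B(e^-;\ell)$. This determines $A_e$, and leaves a product measure which is critical in $B(z;R/2)$. Together with the target $\{e^-\}$, it is one of the $\xi'$ above, unless the target cannot be reached, in which case it contributes to neither kernel. Averaging and summing over $e$,
\[\gamma(\sigma)\bar T(z,\cdot)\le T(\sigma,\cdot)\le\gamma^+(\sigma)\bar T(z,\cdot).\]
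So $S(\sigma,\cdot):=T(\sigma,\cdot)-\gamma(\sigma)\bar T(z,\cdot)$ is nonnegative. By \eqref{eq:Tu},
\begin{equation}\label{eq:split}
u(\sigma)=\gamma(\sigma)\bar h(z)+Su(\sigma)+O(\mathrm{err}(z)).
\end{equation}

{\bf Decay of the remainder.} Take $\bp\equiv p_c$ and $V=\{y\}$. Let $u_*$ be a subsequential pointwise limit of $|y|^{d-2}u$ as $y\to\infty$, and put $h_*=u_*(\cdot,\varnothing)$. By \eqref{2pt}, $c\le h_*\le C$ on all of $\Z^d$. Apply Lemma~\ref{lem:step} in $B(z;|y|/4)$, keeping $R,\rho,\ell$ fixed, and let $y\to\infty$. This shows that $u_*$ satisfies \eqref{eq:Tu}, and hence \eqref{eq:split}, at every state with error $O(1/\ell)$.

We also have $\gamma\bar h_*\le u_*\le\gamma^+\bar h_*$. With \eqref{eq:gamma}, this gives
\begin{equation}\label{eq:ustar}
\gamma\ge cu_*-o(1),\qquad\gamma^+\le Cu_*+o(1).
\end{equation}
Consequently, for some $c_2\in(0,1)$ and $C_2<\infty$,
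\[Su_*\le(1-c_2)u_*+o(1),\qquad S1\le T1\le C\gamma^+\le C_2u_*+o(1).\]
For large $n$, the function $W=u_*+c_2/(2C_2)$ therefore satisfies $SW\le(1-c_2/2)W$. As $W$ is bounded above and below,
\begin{equation}\label{eq:Sj}
S^j1\le Ce^{-cj}.
\end{equation}

{\bf Conclusion.} Let $J=\lceil\log^2n\rceil$. For $g:\Z^d\to\R$, define
\[\pi g=T\sum_{j<J}S^j(\gamma g),\qquad\text{where }(\gamma g)(z,A)=\gamma(z,A)g(z).\]
Item 1 follows from the definitions and \eqref{eq:Sj}. For item 2, use \eqref{eq:Tu} once and \eqref{eq:split} $J$ times. By Lemma~\ref{lem:harnack}, the error at each state encountered is $O(\mathrm{err}(z))$. By \eqref{eq:Sj}, these errors sum to $O(\mathrm{err}(z))$, and $TS^Ju(\sigma)\le CM(n)/\ell$.

In the same way, $h_*=\pi_0*\phi*h_*+O(1/\ell)$ on $\Z^d$. Averaging over larger and larger boxes shows that $\pi_0$ has mass $1+O(1/\ell)$. Finally, soft edges lie outside $B(R/2)$, so by \eqref{eq:ustar},
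\[\pi_0(B(R/2)^c)\ge T\gamma(0,\varnothing)\ge c\,Tu_*(0,\varnothing)-o(1)\ge c.\qedhere\]
\end{proof}

\subsection{Affine approximation}\label{sec:affine}

Put $\delta=\alpha/10$.

\begin{proposition}\label{prop:affine}
There is a constant $L_0\ge1$ and, for large $n$, a function $\varpi_n$ from states to $[0,C]$ with $\varpi_n(z,\varnothing)=1$, such that the following holds for every $\xi\in\Xi_{L_0n}$. We have $M(n)\le Ch(0)$, and there is a vector $\beta_n(\xi)\in\R^d$ with $|\beta_n(\xi)|\le C/n$ such that
\begin{equation}\label{eq:affine}
\frac{u(z,A)}{h(0)}=\varpi_n(z,A)\big(1+\beta_n(\xi)\cdot z\big)+O\big((|z|/n)^{3/2}+n^{-\delta}\big)
\end{equation}
for all states with $z\in B(n/8)$. The map $\beta_n$ commutes with the lattice symmetries fixing $0$.
\end{proposition}

\begin{proof}
At first we assume only that $\xi\in\Xi_n$, and write $M=M(n)$. Let $r=n^{1-\alpha/4}$. Dilate a fixed smooth, radial, nonnegative bump function on the Euclidean unit ball by $r$, and normalize the result $\psi$ so that $\sum_{y\in\Z^d}\psi(y)=1$. Put
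\[\tilde h(x)=\sum_y\psi(x-y)h(y),\qquad x\in\R^d.\]
For $|x|\le n/2$, we have $\tilde h\le CM$, and the fourth derivatives of $\tilde h$ are $O(Mr^{-4})$.

Apply Lemma~\ref{lem:regen} with $a=\alpha$ and $\phi$ the point mass at $0$, and convolve with $\psi$. For $|x|\le n/5$,
\[\tilde h(x)=\sum_y\pi_0(y)\tilde h(x+y)+O\big(n^{-2\alpha}\tilde h(x)+n^{-4\alpha}M\big).\]
Expand $\tilde h(x+y)$ to third order in $y$. The mass of $\pi_0$ is $1+O(n^{-4\alpha})$. By symmetry the odd terms vanish, and the quadratic term is a multiple of the Laplacian. Its coefficient is at least $cR^2=cn^{2-2\alpha}$. The remainder is $O(M(R\log^5n/r)^4)=O(Mn^{-3\alpha}\log^{20}n)$. Hence
\[|\Delta\tilde h(x)|\le Cn^{-2}\big(\tilde h(x)+n^{-\alpha/2}M\big),\qquad|x|\le n/5.\]

The positive function $g=\tilde h+n^{-\alpha/2}M$ thus solves $\Delta g=qg$ with $|q|\le Cn^{-2}$. Rescale space by $n$. Harnack's inequality for a bounded potential, and the interior estimates for Poisson's equation with bounded right side \cite[Theorems 8.20 and 3.9]{GT}, give for $|x|,|y|\le n/7$
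\begin{equation}\label{eq:pde}
g(x)\le Cg(0),\qquad|\nabla\tilde h(x)|\le\frac{CM}n,\qquad|\nabla\tilde h(x)-\nabla\tilde h(y)|\le\frac{CM|x-y|^{1/2}}{n^{3/2}}.
\end{equation}

Now apply Lemma~\ref{lem:regen} again, with $a=\alpha/8$ and $\phi=\psi|_{\Z^d}$, so that $\bar h=\tilde h$ on $\Z^d$. Let $\varpi_n(\sigma)$ be the mass of $\pi(\sigma,\cdot)$. By the gradient bound,
\begin{equation}\label{eq:factor}
u(z,A)=\varpi_n(z,A)\tilde h(z)+O(n^{-\delta}M),\qquad z\in B(n/8).
\end{equation}
Since $\varpi_n(z,\varnothing)=1+O(1/\ell)$, we may redefine this value to be $1$.

By \eqref{eq:pde} and \eqref{eq:factor}, $M(n/8)\le Ch(0)+Cn^{-\delta}M(n)$. Let $j=\lceil d/\delta\rceil$ and $L_0=8^j/c_1$. If $\xi\in\Xi_{L_0n}$, we use this inequality on the scales $8n,\dots,8^jn$, and then \eqref{eq:apriori}:
\[M(n)\le Ch(0)+Cn^{-d}M(8^jn)\le Ch(0).\]
Set $\beta_n(\xi)=\nabla\tilde h(0)/h(0)$. Then \eqref{eq:affine} follows from \eqref{eq:pde} and \eqref{eq:factor}.
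\end{proof}

\begin{lemma}\label{lem:slopes}
For large $n$, the following hold.
\begin{enumerate}
\item If $\xi\in\Xi_{2L_0n}$, then $|\beta_{2n}(\xi)-\beta_n(\xi)|\le Cn^{-1-\delta/3}$.
\item There are $\beta^*\ge c/n$ and $\xi_i^\pm\in\Xi^\circ_{2L_0n}$, $1\le i\le d$, such that $\beta_n(\xi_i^\pm)=\pm\beta^*\be_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=\lceil n^{1-2\delta/3}\rceil$. By \eqref{eq:affine},
\begin{equation}\label{eq:slope}
h(\pm s\be_i)/h(0)=1\pm s\,\beta_n(\xi)\cdot\be_i+O(n^{-\delta}).
\end{equation}
The same holds with $\beta_{2n}$, which proves item 1.

By \eqref{2pt}, $\tau(k\be_1)$ decreases by a factor of at least $2$ as $k$ goes from $\lceil3L_0n\rceil$ to a large multiple of $n$. Dividing this range into $O(n/s)$ steps, we find $k\ge3L_0n$ with $\tau((k+s)\be_1)\le(1-cs/n)\tau(k\be_1)$. For $\bp\equiv p_c$ and $V=\{k\be_1\}$, \eqref{eq:slope} then gives $\beta_n\cdot\be_1\ge c/n$, because $n^{-\delta}=o(s/n)$. The other coordinates vanish by symmetry. The targets $\{\pm k\be_i\}$ give item 2.
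\end{proof}

\section{Main decomposition}\label{sec:decomp}

We treat the two upper bounds together. For Theorem~\ref{thm:main}, put $\mathcal X_n=\Xi_n^\circ$ and $\bar m=m$. For Theorem~\ref{thm:main2}, put $\mathcal X_n=\Xi_n$ and $\bar m=m^d$.

Fix $F\in\mathcal F_m$. The closed convex hulls of the sets $\{\nu^\xi(F):\xi\in\Xi_n^\circ\}$ are nested compact intervals. Let $\nu(F)$ be a point of their intersection, and put $f=\mathbf 1_F-\nu(F)$. Define
\[\eps(s)=\sup_{\xi\in\mathcal X_s}|\nu^\xi(f)|,\qquad\Theta(n)=\bar m\vee\sup_{1\le s\le n}s\,\eps(s).\]
The function $\eps$ is nonincreasing and at most $1$. {\bf Our goal is the bound $\Theta(n)\le C\bar m$.} It will follow from the next expansion, whose constants do not depend on $F$.

\begin{lemma}\label{lem:expand}
There is a $\kappa\in(0,\delta/3]$ such that, whenever $n/\bar m$ is large enough, there are $a_n\in\R$ and $b_n\in\R^d$ with
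\[\big|\nu^\xi(f)-a_n-b_n\cdot\beta_n(\xi)\big|\le C\,\frac{\Theta(n)}n\Big(\frac{\bar m}n\Big)^\kappa\qquad\text{for all }\xi\in\mathcal X_{L_0n}.\]
\end{lemma}

The proof uses one diagrammatic estimate, Proposition~\ref{prop:sens}, which we prove afterwards.

\begin{proof}
Put $\lambda=n/\bar m$, $\eta=\delta/8$ and $\kappa=\eta/2$. Since $\Theta(n)/n\ge1/\lambda$, errors of order $\lambda^{-9/8}$ are acceptable. Use the construction of Section~\ref{sec:onestep} with $x=0$, $A=\varnothing$, $R_0=R$, and
\[R=\begin{cases}n\lambda^{-3/4}&\text{if }\lambda\le n^{4\eta},\\ n^{1-\eta}&\text{if }\lambda>n^{4\eta},\end{cases}\qquad\rho=\min\{n/10,\ R\log^2n\}.\]
In both cases $\bar m/R\le\lambda^{-1/4}$, $R\ge n^{1-3\eta}$ and $e^{-c\rho/R}\le C\lambda^{-2}$. The configurations $\omega$ and $\omega^-$ agree on $\edges(m)$, so $f$ is a function of $\omega^-$. We use $M(n)\le Ch(0)$ throughout.

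{\bf Step 1: returns to $B(m)$.} Let $G$ be the event that $K$ has an outlet $e$ with $e^+\lra V$ off $K\cup B(m)$, and let $H'(K)$ be its conditional probability given $K$. Given $K$, this event is independent of $\mathcal F_m$. So the expectation of $f\mathbf 1_G$ is $\E_\Q[fH'(K)]$. Also $G\subseteq\{0\lra V\}$, and
\[0\le H(K)-H'(K)\le t\sum_{e:\,e^-\in K}\prob_\bp(\text{some open path from $e^+$ to $V$ visits $B(m)$}).\]
In the setting of Theorem~\ref{thm:main}, Lemma~\ref{lem:visit} bounds each probability by $C(m/R)^{d-2}h(0)\le C\lambda^{-5/4}h(0)$. In that of Theorem~\ref{thm:main2}, BK bounds it by
\[\sum_{v\in B(m)}\hat\tau(e^+,v)h(v)\le C\bar mR^{-4}h(0)\le C\lambda^{-2}h(0).\]
With item 1 of Lemma~\ref{lem:step}, we see that $\{0\lra V\}\setminus G$ has probability $O(\lambda^{-5/4}h(0))$, and that
\begin{equation}\label{eq:step1}
\nu^\xi(f)=\E_\Q[fH(K)]/h(0)+O(\lambda^{-5/4}).
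\end{equation}

{\bf Step 2: using the smaller scales.} For a soft edge $e$ and $m\le s\le R/2$, let $K_e^s$ be the $\omega^-$-cluster of $e^-$ off $B(s)$, together with its open edges. We claim that for every function $Z$ of $K_e^s$,
\begin{equation}\label{eq:markov}
\big|\E_\Q[fZ;\,0\lra e^-]\big|\le\eps(s)\,\E_\Q[|Z|;\,0\lra e^-].
\end{equation}
Conditioning on $K_e^s$ reveals only edges that touch it and do not touch $B(s)$. The event $\{0\lra e^-\}$ equals $\{0\lra K_e^s\}$, and an open path from $0$, stopped on reaching $K_e^s$, uses no revealed edge. So we may assign the revealed edges probability zero. With the target $K_e^s$, this gives an element of $\Xi_s^\circ\subseteq\mathcal X_s$, unless the connection is impossible. The claim follows from the definition of $\eps(s)$.

{\bf Step 3: the main term.} With $X$ as in Lemma~\ref{lem:step}, we have $\E_\Q[fX]=\sum_\sigma\mu(\sigma)u(\sigma)$, where
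\[\mu(\sigma)=t\sum_e\E_\Q[f;\ 0\lra e^-,\ (e^+,A_e)=\sigma].\]
This signed measure does not depend on $\xi$. As $K_e^{R/2}$ determines $A_e$, \eqref{eq:markov} gives
\[|\mu(\sigma)|\le\eps(R/2)\,t\sum_e\Q\big(0\lra e^-,\ (e^+,A_e)=\sigma\big).\]
Define $a_n=\sum\mu(z,A)\varpi_n(z,A)$ and $b_n=\sum\mu(z,A)\varpi_n(z,A)z$, summing over states. By \eqref{eq:affine} and \eqref{eq:Q},
\begin{equation}\label{eq:step3}
\E_\Q[fX]/h(0)=a_n+b_n\cdot\beta_n(\xi)+O\Big(\eps(R/2)\big[(R/n)^{3/2}+n^{-\delta}\big]\Big).
\end{equation}
If $\lambda\le n^{4\eta}$, the error is $O(\lambda^{-9/8})$, because $\eps\le1$. Otherwise it is $O(\Theta(n)n^{-1-\eta/2})$, because $\eps(R/2)\le2\Theta(n)/R$. Both are acceptable.

{\bf Step 4: the linearization error.} It remains to bound $\E_\Q[f(X-H(K))]$. By Lemma~\ref{lem:step},
\begin{equation}\label{eq:XH}
\E_\Q|X-H(K)|\le C\big(\ell^{-1}+(R/n)^2\big)h(0).
\end{equation}
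If $\lambda\le n^{4\eta}$, this is $O(\lambda^{-3/2}h(0))$, and we are done. Assume from now on that $\lambda>n^{4\eta}$. Then \eqref{eq:XH} is only $O(n^{-2\eta}h(0))$, so we must use the cancellation in $f$.

Order the oriented soft edges. In the auxiliary space described after Definition~\ref{def:outlet}, let $q_e(U)$ be the probability that $e$ is the first outlet of $U$. Then
\begin{equation}\label{eq:qsum}
X-H(K)=\sum_e\mathbf 1_{\{0\lra e^-\}}\big[t\,u(e^+,A_e)-q_e(K)\big],
\end{equation}
and every term is nonnegative. The next estimate says that $q_e$ depends only weakly on the part of the cluster reached through $B(s)$.

\begin{proposition}\label{prop:sens}
Let $R=n^{1-\eta}$. For $1\le s\le R/16$,
\[I(s):=\sum_e\E_\Q\big[|q_e(K)-q_e(K_e^s)|;\ 0\lra e^-\big]\le C(\log n)^C(s/n)^2h(0).\]
\end{proposition}

Let $s_j=2^jm$, and choose $J$ with $R/32<s_J\le R/16$. Write the bracket in \eqref{eq:qsum} as
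\[\big[t\,u(e^+,A_e)-q_e(K_e^{s_J})\big]+\sum_{j<J}\big[q_e(K_e^{s_{j+1}})-q_e(K_e^{s_j})\big]+\big[q_e(K_e^m)-q_e(K)\big].\]
The first term is a function of $K_e^{s_J}$, and the $j$th summand is a function of $K_e^{s_j}$. Apply \eqref{eq:markov} to these, and use $|f|\le1\le\Theta(n)/m$ for the last term:
\begin{align*}
\big|\E_\Q[f(X-H(K))]\big|&\le\eps(s_J)\big(\E_\Q[X-H(K)]+I(s_J)\big)+\sum_{j<J}\eps(s_j)\big(I(s_j)+I(s_{j+1})\big)+I(m)\\
&\le C\,\Theta(n)h(0)\Big(\frac{n^{-2\eta}}R+(\log n)^C\sum_{j\le J}\frac{s_j}{n^2}\Big)\\
&\le C\,\Theta(n)h(0)\,n^{-1-\eta/2}.
\end{align*}
Together with \eqref{eq:step1} and \eqref{eq:step3}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sens}]
Fix $e$ and write $z=e^-$, so that $R-\Lambda\le|z|\le\rho$. In this proof, $\lesssim$ hides a factor $C(\log n)^C$.

We first compare $q_e(U)$ and $q_e(U')$ for deterministic sets $z\in U'\subseteq U\subseteq B(\rho)$. Suppose exactly one of the two defining events occurs. Then $e$ is marked, $e^+\lra V$, and some edge $e'=(y,y^+)$ is an outlet of exactly one of $U,U'$. We claim that one of the following occurs for some $v\in U\setminus U'$:
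\begin{enumerate}
\item $e'\ne e$ is marked, $y=v$, and $y^+\lra V$;
\item $\{e^+\lra v\}\circ\{v\lra V\}$;
\item $e'\ne e$ is marked, $y\in U'$, and $\{y^+\lra v\}\circ\{e^+\lra V,\ v\lra V\}$.
\end{enumerate}
If $y\notin U'$, we are in the first case. Otherwise $e'$ is an outlet of $U'$ but not of $U$, so some open path from $y^+$ to $V$ passes through a vertex $v\in U\setminus U'$. Follow an open path from $e^+$ to $V$ until it first meets this one. If it does so at or before $v$, as happens when $e'=e$, we are in the second case. If it does so later or never, we are in the third.

Let $\Gamma(U)=\max_{v\in B(\rho)}\sum_{y\in U}\hat\tau(y,v)\ge1$. By BK and \eqref{eq:both},
\begin{equation}\label{eq:lip}
|q_e(U)-q_e(U')|\le Ct\,h(0)\sum_{v\in U\setminus U'}\Big[\hat\tau(z,v)+t\,\Gamma(U)\big(\br{z-v}^{4-d}+n^{-2}\big)\Big].
\end{equation}
By \eqref{eq:vol}, outside an event of probability $Ce^{-c\log^2n}$ we have $|K\cap B(v;r)|\le r^4\log^2n$ for all $v\in B(\rho)$ and all integers $1\le r\le n$. Summing over dyadic $r$ then gives $\Gamma(K)\le C\log^2n$. The exceptional event contributes $O(n^{-2}h(0))$ to $I(s)$, since $q_e\le Ct\,h(0)$.

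As $|z-v|\le2R\log^2n$, off the exceptional event the bracket in \eqref{eq:lip}, with $U=K$, is
\[\lesssim k_z(v):=\big(\tau(z-v)+R^{-2}n^{-2}\big)\mathbf 1_{\{v\in B(\rho)\}}.\]
Since $t\sum_{z\in B(\rho)}\tau(z)\lesssim1$, it suffices to show that
\begin{equation}\label{eq:diagram}
\sum_v\Q(0\lra z,\ v\in K\setminus K_e^s)\,k_z(v)\lesssim(s/n)^2\tau(z).
\end{equation}
We will use the following bounds, which come from \eqref{eq:conv} and $d\ge7$:
\begin{equation}\label{eq:kz}
\sum_v\tau(w-v)k_z(v)\lesssim\br{w-z}^{4-d}+n^{-2},\qquad|z|^{4-d}\le CR^{-3}\le Cn^{-2}.
\end{equation}

On the event in \eqref{eq:diagram}, there is a vertex $w$ with disjoint open paths to $0$, $z$ and $v$. One of the last two visits $B(s)$, because $v\notin K_e^s$.

Suppose first that $|w|\le4s$, or that the path from $w$ to $z$ visits $B(s)$. By \eqref{2pt} or Lemma~\ref{lem:visit} respectively, that path has probability at most $C\vartheta_s(w)\tau(z)$. By BK and \eqref{eq:kz}, the contribution to \eqref{eq:diagram} is
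\[\lesssim\tau(z)\sum_w\tau(w)\vartheta_s(w)\big(\br{w-z}^{4-d}+n^{-2}\big)\le C\tau(z)\big(s^2n^{-2}+s^{d-2}|z|^{8-2d}\big).\]
Here we used $\sum_w\tau(w)\vartheta_s(w)\le Cs^2$, and the last term comes from $|w-z|\le|z|/2$. That term is at most $s^2|z|^{4-d}\le Cs^2n^{-2}$.

In the remaining case, $|w|>4s$ and the path from $v$ to $w$ visits $B(s)$. By Lemma~\ref{lem:visit}, that path has probability at most $C\vartheta_s(v)\tau(w)\le Cs^{d-2}\tau(v)\tau(w)$. The contribution is at most
\[Cs^{d-2}\sum_{|w|>4s}\tau(w)^2\tau(w-z)\sum_v\tau(v)k_z(v)\lesssim s^{d-2}\cdot s^{4-d}\tau(z)\cdot n^{-2}.\]
This proves \eqref{eq:diagram}.
\end{proof}

\section{Iteration over scales and mass transport}\label{sec:final}

We first deduce the upper bounds from Lemma~\ref{lem:expand}. We then prove the lower bound and the corollary.

\begin{proof}[Proof of Theorem~\ref{thm:main2} and of the upper bound in Theorem~\ref{thm:main}]
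Let $n/\bar m$ be large. By the choice of $\nu(F)$, $\eps(L_0n)$ is at most the oscillation of $\nu^\xi(f)$ over $\mathcal X_{L_0n}$. Lemma~\ref{lem:expand} and $|\beta_n|\le C/n$ therefore give
\begin{equation}\label{eq:it1}
n\,\eps(L_0n)\le C|b_n|+C\,\Theta(n)(\bar m/n)^\kappa.
\end{equation}
Next subtract the expansions for the boundary conditions $\xi_i^\pm$ of Lemma~\ref{lem:slopes}:
\begin{equation}\label{eq:it2}
\nu^{\xi_i^+}(f)-\nu^{\xi_i^-}(f)=2\beta^*b_n\cdot\be_i+O\big(n^{-1}\Theta(n)(\bar m/n)^\kappa\big).
\end{equation}
The left side is at most $2\Theta(n)/n$ in absolute value, and $\beta^*\ge c/n$. Hence $|b_n|\le C\Theta(n)$.

The same two boundary conditions can be expanded on scale $2n$. By item 1 of Lemma~\ref{lem:slopes} and the bound $|b_{2n}|\le C\Theta(2n)$, equation \eqref{eq:it2} remains true with $b_{2n}$ and $\Theta(2n)$ in place of $b_n$ and $\Theta(n)$. So
\begin{equation}\label{eq:it3}
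|b_{2n}-b_n|\le C\,\Theta(2n)(\bar m/n)^\kappa.
\end{equation}

Let $n_j=2^jL\bar m$, with $L$ a large constant. Trivially $\Theta(n_0)\le n_0$. Summing \eqref{eq:it3} and inserting the result in \eqref{eq:it1}, we find for $j\le J$ that
\[n_j\,\eps(L_0n_j)\le Cn_0+CL^{-\kappa}\Theta(n_J),\]
where $C$ does not depend on $L$. Every $s\le n_J$ is either at most $L_0n_0$ or lies in $[L_0n_j,2L_0n_j]$ for some $j\le J$. Since $\eps$ is nonincreasing and at most $1$,
\[\Theta(n_J)\le Cn_0+CL^{-\kappa}\Theta(n_J).\]
Fix $L$ so that $CL^{-\kappa}\le1/2$. Then $\Theta(n_J)\le C\bar m$ for every $J$. That is,
\[|\nu^\xi(F)-\nu(F)|\le C\bar m/n\qquad\text{for all }n\ge1,\ \xi\in\mathcal X_n,\ F\in\mathcal F_m.\]
On each $\mathcal F_m$, $\nu$ is thus a limit of probability measures. It extends to a probability measure by Kolmogorov's theorem.
\end{proof}

Since the limit does not depend on the boundary conditions, $\nu$ is invariant under the lattice symmetries fixing $0$.

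\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Take $\bp\equiv p_c$ and $V=\{x:x_1\le0\}$, and write $h_k=h(k\be_1)$. By \eqref{KN} and symmetry, $ck^{-2}\le h_k\le Ck^{-2}$ for $k\ge1$. For $k>n$, recentering at $k\be_1$ gives an element of $\Xi_n^\circ$. Let $\mathcal D$ be the supremum of $\|\nu^\xi-\nu\|_m$ over these elements.

Let $\square$ range over the translates of $\{0,\dots,m\}^d$, and let $\mathfrak C_\square(x)$ be the cluster of $x$ within $\square$. Define
\[\Phi(x,y)=(m+1)^{-d}\sum_{\square\ni x}\frac{\mathbf 1\{y\in\mathfrak C_\square(x)\}}{|\mathfrak C_\square(x)|},\qquad g(k,j)=\sum_{y:\,y_1=j}\E_{p_c}[\Phi(k\be_1,y);\ k\be_1\lra V].\]
The kernel $\Phi$ is symmetric, has row sums $1$, and vanishes unless $x\lra y$ and $|x-y|\le m$. Invariance under translations preserving $V$ gives $g(k,j)=g(j,k)$. Also $\sum_jg(k,j)=h_k$.

The variable $\sum_y\Phi(x,y)\operatorname{sgn}(x_1-y_1)$ is bounded by $1$ and depends only on the edges of $B(x;m)$. It is odd under reflection about $x$ in the first coordinate, so it has mean zero under the IIC rooted at $x$. For $N>n$, the symmetry of $g$ and the summability of $h_k$ therefore give
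\[\sum_{j<N\le k}g(k,j)=\sum_{k\ge N}\sum_jg(k,j)\operatorname{sgn}(k-j)\le2\mathcal D\sum_{k\ge N}h_k\le\frac{C\mathcal D}n.\]
Sum over $n<N\le6n$. Writing $W_x=\sum_y\Phi(x,y)|x_1-y_1|$, we obtain
\[C\mathcal D\ge\frac12\sum_{j,k\in[n,6n]}|k-j|\,g(k,j)\ge\frac12\sum_{k=3n}^{5n}h_k\,\E_{p_c}[W_{k\be_1}\mid k\be_1\lra V].\]
To conclude that $\mathcal D\ge cm/n$, it suffices to prove
\begin{equation}\label{eq:spread}
\E_{p_c}[W_x\mid x\lra V]\ge cm\qquad\text{for }x=k\be_1,\quad3n\le k\le5n.
\end{equation}
For bounded $m$ this follows from FKG, since the edge $\{x,x+\be_1\}$ is open with conditional probability at least $p_c$. So let $m$ be large, and note that $h\le Ch_k$ on $B(x;n)$.

Use the construction of Section~\ref{sec:onestep} centered at $x$, with $A=\varnothing$, $R_0=0$, $\rho=m/4$ and $R=m/L$. For $N\ge1$, split according to whether $K$ leaves $B(x;N^{1/4})$. Then \eqref{2pt} and \eqref{KN} give $\E_\Q[|K|;\,|K|\le N]\le C\sqrt N$. Since $H(K)\le Ct|K|h_k$, item 1 of Lemma~\ref{lem:step} shows that, given $x\lra V$, the event $\{|K|\le aR^4\}$ has probability at most $C\sqrt a+Ce^{-cL}$. Fix $a$ small and $L$ large. Then, with conditional probability at least $3/4$, the cluster of $x$ within $B(x;m/4)$ has at least $c_3m^4$ vertices, where $c_3=aL^{-4}$.

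On the other hand, BK and \eqref{eq:conv} give
\[\prob_{p_c}(x\lra y\text{ in }B(x;m),\ x\lra V)\le\sum_{w\in B(x;m)}\tau(x-w)\tau(w-y)h(w)\le Ch_k\br{x-y}^{4-d}.\]
So the conditional mean number of vertices joined to $x$ within $B(x;m)$ and lying in the slab $|y_1-x_1|\le bm$ is at most $C(bm+1)m^3$. For a small fixed $b$ and large $m$, this number is at most $c_3m^4/2$ with conditional probability at least $3/4$.

When both events occur, at least half of $\mathfrak C_\square(x)$ lies outside the slab for every $\square\supseteq B(x;m/4)$. These cubes make up a positive fraction of those containing $x$, so $W_x\ge cm$. This proves \eqref{eq:spread}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For item 1, put $n=\lfloor(p-p_c)^{-1/(d+1)}\rfloor$. We may assume that $n$ is large and $n\ge m$, since otherwise the bound is trivial. Let $\prob'$ have parameter $p_c$ on $\edges(n)$ and $p$ elsewhere. Its density with respect to $\prob_p$ is $\exp(O((p-p_c)n^d))=1+O(1/n)$.

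Condition on the edges outside $\edges(n)$, and let $V$ be the set of vertices outside $B(n)$ lying in infinite clusters of these edges. Then $\{0\lra\infty\}=\{0\lra V\}$. So $\prob'(\,\cdot\mid0\lra\infty)$ is a mixture of measures $\nu^\xi$ with $\xi\in\Xi_n$, and Theorem~\ref{thm:main2} gives the claim.

For item 2, let $F$ be the event that the edge $\{0,\be_i\}$ is open. Then
\[h(0)\,\prob_\bp(F\mid0\lra V)=h(\be_i)\,\prob_\bp(F\mid\be_i\lra V).\]
Both conditional probabilities are at least $p_c$, by FKG. Both equal $\nu(F)+O(1/n)$, by Theorem~\ref{thm:main2} and the symmetry of $\nu$. Hence $h(\be_i)/h(0)=1+O(1/n)$. Taking $\bp\equiv p_c$ and $V=\{-x\}$ gives the bound on $\tau$.
\end{proof}

\end{document}
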